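\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IU}{\mathbb U}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{On minimal paratopological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hausdorff paratopological group is minimal if it has no strictly weaker Hausdorff semigroup topology. We show that such a group need not be a topological group: the homeomorphism group of the Cantor set without a point, with the compact-open topology, is a counterexample. We then prove that every paratopological group is a quotient of a minimal one. We also construct a minimal second-countable paratopological group which contains a copy of every second-countable $T_3$ paratopological group. These are counterparts, for paratopological groups, of theorems of Megrelishvili and Uspenskij.
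\end{abstract}

\maketitle

\section*{Introduction}

Which substitutes for compactness make the inversion of a paratopological group continuous? For feeble compactness the answer was given by Banakh and Ravsky \cite{BR1}: a feebly compact paratopological group is topological exactly when it is quasiregular. Hausdorff countably compact counterexamples were recently obtained in ZFC by Fraga and Rodrigues \cite{FR}. Here we treat another classical substitute.

A Hausdorff paratopological group is {\em minimal} if no strictly weaker Hausdorff topology makes its multiplication continuous. The question whether every minimal paratopological group is topological is usually attributed to Guran. The answer is negative.

\begin{main}\label{A}
Let $X$ be the Cantor set with one point removed. The homeomorphism group of $X$ with the compact-open topology is a minimal paratopological group and is not a topological group.
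\end{main}

Our main results say much more. Minimality places no restriction on the quotients of a paratopological group, and no restriction beyond the axiom $T_3$ on its second-countable subgroups.

\begin{main}\label{B}
Every paratopological group $G$ is the image of a minimal paratopological group $M$ under an open continuous homomorphism. One can take for $M$ a free group with discontinuous inversion whose cardinality and weight are at most $\w\cdot|G|\cdot\chi(G)$.
\end{main}

\begin{main}\label{C}
There is a minimal second-countable paratopological group which contains a topologically isomorphic copy of every second-countable $T_3$ paratopological group. Each continuous homomorphism of this group into a Hausdorff paratopological group is either trivial or a topological embedding.
\end{main}

Theorem~\ref{A} is proved in Section~\ref{s:cantor}. In Section~\ref{s:lab} we transfer its proof to groups acting on quasi-metric spaces with labels and obtain a general criterion of minimality. Sections~\ref{s:quot} and~\ref{s:univ} contain the two constructions to which the criterion is applied, giving Theorems~\ref{B} and~\ref{C}.

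\section{Preliminaries}

\subsection{Semigroup topologies}
A topology on a group is a {\em semigroup topology} if the multiplication is continuous. A group with such a topology is a {\em paratopological group}. No separation axioms are assumed unless they are mentioned, $T_3$ means regular and $T_0$, and $\chi(G)$ is the character of $G$. Neighborhoods need not be open. As in \cite{BR1}, a topology is {\em wide} if any two nonempty open sets meet. We write $r^+=\max\{r,0\}$.

A filter on a group is the neighborhood filter of the identity $e$ in a semigroup topology if and only if it is invariant under conjugations and each of its members contains $e$ and the square $VV$ of some member $V$.

The semiregularization of a Hausdorff paratopological group is a regular Hausdorff paratopological group \cite[Lemma~1.1]{BR1}. Hence {\em every minimal paratopological group is $T_3$}. In particular, the axiom $T_3$ cannot be dropped from Theorem~\ref{C}.

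\subsection{Earlier work on minimality}
Guran asked whether each Hausdorff paratopological group has a weaker Hausdorff group topology; see the account in \cite{BR2}. Ravsky \cite{Rav} found a counterexample, and the question treated here is the case of minimal groups. The answer is positive for $3$-oscillating groups \cite{BR2}, which include all Abelian and all saturated paratopological groups. By \cite{BR1}, a minimal paratopological group is also topological if it is feebly compact. As far as we know, the general case has remained open.

In the 1980s Arhangel'skii and Pestov asked which topological groups are subgroups or quotients of minimal topological groups. Uspenskij \cite{Usp2} proved that all of them are subgroups. In the second-countable case he used the isometry group of the Urysohn sphere, which is both minimal and universal; the first universal second-countable group was found in \cite{Usp1}. Megrelishvili \cite{Meg} proved that every topological group is a retract, hence a quotient, of a minimal one. Gamarnik \cite{Gam} showed that the homeomorphism group of the Cantor set is minimal. All these results concern weaker {\em group} topologies. Minimal semigroup topologies on monoids of embeddings and on automorphism groups are studied in \cite{NGMP}.

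We borrow several ideas. Composing distance functions in order to prove minimality comes from \cite{Usp2}. The independence given by canonical amalgams was exploited in \cite{TZ} and, for minimality, in \cite{GN}. Section~\ref{s:univ} follows the scheme of Urysohn and Kat\v etov \cite{Kat}, which was adapted to quasi-metric spaces in \cite{KS}. What we add is a topology defined by strictly comparable pairs of points, together with labels which both keep this topology Hausdorff and record the topology of a quotient.

\subsection{Tame functions}
Let a paratopological group $G$ act on a set $P$. It acts on functions by $(gf)(p)=f(g^{-1}p)$. Call $f:P\to[0,1]$ {\em tame} if for each $\e>0$ there is a neighborhood $V$ of $e$ such that
$$f(vp)\ge f(p)-\e\qquad\text{for all $v\in V$ and $p\in P$.}$$
Equivalently, $vf\le f+\e$ for all $v\in V$. Tameness is preserved by translations, finite maxima and minima, convex combinations, uniform limits, and addition of a constant followed by truncation to $[0,1]$. On $G$ itself we use the action by left shifts. The next lemma is essentially known, see \cite{BR3}.

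\begin{lemma}\label{l:bump}
For each neighborhood $U$ of $e$ in $G$ there is a tame function $f$ on $G$ which vanishes outside $U$ and has $f(e)=1$. If $G$ is regular, then $f$ can be chosen continuous.
\end{lemma}

\begin{proof}
Take neighborhoods $U_n$ of $e$ with $U_0=G$, $U_1=U$ and $U_{n+1}^3\subseteq U_n$, and put $E_n=\{(x,y):y\in U_nx\}$. Kelley's metrization lemma \cite[Lemma~6.12]{Kel}, which does not require symmetry, gives a function $\rho\ge0$ on $G\times G$ satisfying the triangle inequality and such that $E_n\subseteq\{\rho<2^{-n}\}\subseteq E_{n-1}$ for $n\ge1$. The function $f(z)=(1-4\rho(e,z))^+$ is as required.

If $G$ is regular, assume that $U$ is closed and let $\bar f$ be the least upper semicontinuous majorant of $f$. It vanishes outside $U$, and it is tame because left shifts are homeomorphisms. Every tame function on $G$ is lower semicontinuous, so $\bar f$ is continuous.
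\end{proof}

\section{Is a minimal paratopological group a topological group?}\label{s:cantor}

Let $C$ be the Cantor set, $\infty\in C$ and $X=C\setminus\{\infty\}$. Let $H$ be the homeomorphism group of $X$ and $\tau$ its compact-open topology. Since $X$ is locally compact, $\tau$ is a Hausdorff semigroup topology. A base at the identity is formed by the sets
$$V(\PP)=\{h\in H:hP\subseteq P\text{ for all }P\in\PP\},$$
where $\PP$ is a finite disjoint family of nonempty compact open sets. Elements of $H$ extend to homeomorphisms of $C$ fixing $\infty$.

Nonempty compact open subsets of $X$ are Cantor sets, and their complements are homeomorphic to $X$. So each homeomorphism between two of them extends to an element of $H$. In particular, for a fixed nonempty compact open set $K$, every neighborhood of $e$ contains some $h$ with $hK\subsetneq K$, and then $h^{-1}\notin V(\{K\})$. Thus the inversion is discontinuous, as is well known \cite{Dij}. Theorem~\ref{A} therefore follows from the next proposition.

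\begin{proposition}
Every semigroup topology $\sigma\subsetneq\tau$ on $H$ is wide.
\end{proposition}

\begin{proof}
We claim that for each $\PP$, each compact open set $L$ and each $\sigma$-neighborhood $W$ of $e$ there is $h\in W$ with $hP\not\subseteq L$ for all $P\in\PP$.

Since $\sigma\ne\tau$, there are a compact open set $K$, a net $h_i\to e$ in $\sigma$ and points $\xi_i\in K$ with $h_i\xi_i\notin K$. We may assume that $\xi_i\to\xi\in K$ and $h_i\xi_i\to\eta\in C\setminus K$. If $\PP=\{P\}$, choose $f\in H$ with $f\xi\in P$ and $f\eta\notin L$. Then $h=fh_if^{-1}$ works for large $i$.

Now let $\PP=\{P_1,\dots,P_n\}$ and argue by induction. Take a $\sigma$-neighborhood $W_1$ of $e$ with $W_1^3\subseteq W$. As $\sigma\subseteq\tau$, the set $W_1$ contains the pointwise stabilizer of some compact open set $L_1$. Choose $h\in W_1$ and points $y_j\in hP_j\setminus L_1$ for $j<n$. Next choose $h'\in W_1$ with $h'hP_n\not\subseteq L$. There is $u\in H$ which is the identity on $L_1\cup hP_n$ and moves all $y_j$ out of the compact set $h'^{-1}L$. The element $h'uh\in W$ proves the claim.

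It remains to show that $W\cap kW\ne\emptyset$ for every $k\in H$ and every $\sigma$-neighborhood $W$ of $e$. Let $W_1^4\subseteq W$, $V(\PP)\subseteq W_1$, $K=\bigcup\PP$ and $L=K\cup kK$. Take $h\in W_1$ as in the claim, and $v\in V(\PP)$ mapping each $P\in\PP$ onto $P\setminus h^{-1}L$. For $w=hv$ both $wK$ and $k^{-1}wK$ miss $K$. So some $s\in H$ is the identity on $K$ and agrees with $k^{-1}$ on $wK$. Then $k^{-1}w=sws'$, where $s'$ is the identity on $K$. Hence $k^{-1}w\in W_1^4\subseteq W$ and $w\in W\cap kW$.
\end{proof}

\section{Labelled spaces and a criterion of minimality}\label{s:lab}

In this section $G$ is a paratopological group and $R$ is either $[0,1]$ or $[0,1]\cap\IQ$. We fix a family $\Lambda$ of tame functions on $G$ which contains the constants $0$ and $1$ and is closed under translations, finite minima and the maps $f\mapsto\min\{1,f+r\}$, $r\in R$. Numbers are identified with constant functions, and functions are compared pointwise.

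\subsection{Labelled spaces and their amalgams}
A {\em labelled space} is a set $X$ with maps $d:X^2\to R$ and $\lambda:X^2\to\Lambda$ such that for all $x,y,z\in X$
\begin{itemize}
\item[(L1)] $d(x,z)\le d(x,y)+d(y,z)$, and $d(x,y)=d(y,x)=0$ if and only if $x=y$;
\item[(L2)] $\lambda(x,x)=1$, \ $\lambda(x,y)=\lambda(y,x)$, \ and \ $\lambda(x,z)\le d(x,y)+\lambda(y,z)$.
\end{itemize}
One may think of the points as sets, with $d(x,y)$ measuring how far $x$ sticks out of $y$ and $\lambda(x,y)$ measuring their overlap. We write $x\prec y$ if $d(x,y)=0$ and $d(y,x)=1$. In this case $\lambda(x,y)=1$ by (L2).

For $g\in G$, a map $\varphi$ between labelled spaces is a {\em $g$-isometry} if it preserves $d$ and $\lambda(\varphi x,\varphi y)=g\lambda(x,y)$ for all $x,y$. An $e$-isometry is called an {\em embedding}. Replacing $\lambda$ by $g\lambda$ gives the {\em $g$-twist} of a labelled space. Structures $(d,\lambda)$ on a fixed set are ordered pointwise.

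\begin{lemma}\label{l:amalg}
Let labelled spaces $B$ and $C$ induce the same structure on the finite set $A=B\cap C$. Then $B\cup C$ has a largest structure of a labelled space which induces the given structures on $B$ and $C$. For $b\in B$ and $c\in C$ it is given by
\begin{equation}\label{eq:amalg}
\begin{aligned}
d(b,c)&=\min\{1,\ d(b,a)+d(a,c):a\in A\},\\
d(c,b)&=\min\{1,\ d(c,a)+d(a,b):a\in A\},\\
\lambda(b,c)&=\min\{1,\ d(b,a)+\lambda(a,c),\ \lambda(b,a)+d(c,a):a\in A\}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By (L1) and (L2), the right-hand sides are upper bounds for any such structure, and they return the old values when $b$ or $c$ lies in $A$. They belong to $R$ and $\Lambda$, respectively.

To check the inequalities in (L1) and (L2), fix $z\in G$. For a set $X$ with maps $d$ and $\lambda$, where $\lambda$ is symmetric, take a disjoint copy $X^*$ and put
$$d_z(x,y)=d_z(y^*,x^*)=d(x,y),\qquad d_z(x,y^*)=\lambda(x,y)(z),\qquad d_z(x^*,y)=1.$$
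The two inequalities hold exactly when every $d_z$ satisfies the triangle inequality on $X\cup X^*$. Now \eqref{eq:amalg} describes the usual shortest-path amalgam of $(B\cup B^*,d_z)$ and $(C\cup C^*,d_z)$ over $A\cup A^*$, truncated at $1$, and this amalgam satisfies the triangle inequality.

Finally, if $d(b,c)=d(c,b)=0$, then $d(b,a)=d(a,c)=0$ for some $a\in A$. It follows that $d(a,b)=d(c,a)=0$, so $b=a=c$.
\end{proof}

\begin{lemma}\label{l:tree}
Let $Y$ be a union of labelled spaces $X_v$ indexed by the vertices of a tree. Assume that for adjacent $v,v'$ the set $X_v\cap X_{v'}$ is finite and the two structures agree on it, and that for each $y\in Y$ the set $\{v:y\in X_v\}$ spans a subtree. Then $Y$ has a largest structure of a labelled space inducing all the given ones. A bijection of $Y$ which permutes the sets $X_v$ and is a $g$-isometry on each of them is a $g$-isometry of $Y$.
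\end{lemma}

\begin{proof}
Build a finite subtree by adding one leaf at a time. The space at the new leaf meets the previous union in its intersection with the adjacent space, so Lemma~\ref{l:amalg} applies. By induction and \eqref{eq:amalg}, the result is the largest structure on this union inducing the given ones. Hence it does not depend on the order of the steps, and a larger subtree gives an extension of it. The union of these structures is the required one. The last assertion follows from the uniqueness of the largest structure.
\end{proof}

\subsection{Rich actions}
By a {\em twisted action} of a group $M$ on a labelled space $X$ we mean an action together with a homomorphism $\pi:M\to G$ such that each $m\in M$ acts as a $\pi(m)$-isometry. It is {\em rich} if the following conditions hold.
\begin{itemize}
\item[(R1)] If $A$ is a subspace both of $X$ and of a finite labelled space $B$, then $B$ embeds into $X$ by a map identical on $A$.
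\item[(R2)] For each $g\in G$, every $g$-isometry between finite subspaces of $X$ is the restriction of some $m\in M$ with $\pi(m)=g$.
\item[(R3)] For each $m\in M\setminus\{e\}$ there is $x\in X$ with $\lambda(x,mx)\ne1$.
\end{itemize}
The empty subspace is allowed, so $X$ is nonempty and $\pi$ is surjective. Until the end of the section we fix a rich action. Let $N=\ker\pi$, and let $M_A$ be the pointwise stabilizer of a set $A\subseteq X$.

\begin{lemma}\label{l:moves}
Let $A,B,C$ be finite subsets of $X$.
\begin{enumerate}
\item The group $M$ is transitive on pairs $a\prec b$. For each such pair there is $c$ with $a\prec c\prec b$.
\item There is $t\in X$ with $a\prec t$ for all $a\in A$.
\item Let $g\in G$ and $\delta\in R$ satisfy $g\lambda(a,b)\le\lambda(a,b)+\delta$ for all $a,b\in A$. Then there is $m\in M$ with $\pi(m)=g$ such that
$$d(ma,b)=\min\{1,d(a,b)+\delta\}\quad\text{and}\quad d(b,ma)=1\qquad(a,b\in A).$$
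\item There is $u\in M_C$ such that for all $a\in A$ and $b\in B$
\begin{align*}
d(ua,b)&=\min\{1,\ d(a,c)+d(c,b):c\in C\},\\
d(b,ua)&=\min\{1,\ d(b,c)+d(c,a):c\in C\},\\
\lambda(ua,b)&=\min\{1,\ d(a,c)+\lambda(c,b),\ \lambda(a,c)+d(b,c):c\in C\}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
1. All pairs $a\prec b$ are isomorphic, so (R2) applies. A three-point chain with $\lambda\equiv1$ is a labelled space, so (R1) gives $c$.

2. Adjoin to $A$ a point $t$ with $d(a,t)=0$ and $d(t,a)=\lambda(a,t)=1$, and use (R1).

3. Let $A'=\{a':a\in A\}$ be a disjoint copy of the $g$-twist of $A$. Put
$$d(a',b)=\min\{1,d(a,b)+\delta\},\qquad d(b,a')=1,\qquad\lambda(a',b)=\lambda(a,b).$$
An inequality in (L1) or (L2) is trivial if its right-hand side contains a distance equal to $1$, in particular a distance from $A$ to $A'$. All the others follow at once from the corresponding inequalities in $A$, except $\lambda(a',c')\le d(a',b)+\lambda(b,c')$. This one holds because
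$$g\lambda(a,c)\le\delta+\lambda(a,c)\le\delta+d(a,b)+\lambda(b,c).$$
So $A\cup A'$ is a labelled space. Embed it into $X$ over $A$ and apply (R2) to the $g$-isometry $a\mapsto a'$.

4. Amalgamate a copy of $A\cup C$ with $B\cup C$ over $C$ by Lemma~\ref{l:amalg}. Embed the result into $X$ over $B\cup C$ and use (R2).
\end{proof}

An element given by Lemma~\ref{l:moves}(3) with $g=e$ and $\delta=0$ will be said to {\em lower} $A$. Such an element $u$ lies in $N$ and satisfies $ua\prec a$ for $a\in A$. In particular, $N\ne\{e\}$.

For $a\prec b$, a finite set $A\subseteq X$ and $\e>0$ put
$$[a,b,\e]=\{m\in M:d(ma,b)<\e\},\qquad V(A,\e)=\bigcap\{[a,b,\e]:a,b\in A,\ a\prec b\}.$$
The set $V(A,\e)$ contains $M_A$ and every element lowering a superset of $A$. We have $w[a,b,\e]w^{-1}=[wa,wb,\e]$ for $w\in M$, and
$$[c,b,\e/2]\cdot[a,c,\e/2]\subseteq[a,b,\e]\qquad\text{if }a\prec c\prec b.$$
Therefore the sets $V(A,\e)$ form a neighborhood base at $e$ of a semigroup topology on $M$. We denote it by $\tau$.

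\begin{lemma}\label{l:haus}
The topology $\tau$ is Hausdorff and is not a group topology.
\end{lemma}

\begin{proof}
Let $m\ne e$. By (R3), $\lambda(x,mx)(z)\le1-2\e$ for some $x\in X$, $z\in G$ and $\e>0$. Take $a\prec x$. If $u\in[a,x,\e]\cap m[a,x,\e]$, then
$$1=\lambda(ua,ua)(z)\le d(ua,x)+d(ua,mx)+\lambda(x,mx)(z)<1,$$
which is absurd. So $\tau$ is Hausdorff.

Fix $a\prec b$. If $u$ lowers a set $A$ containing $a$ and $b$, then $u\in V(A,\e)$ and $d(u^{-1}a,b)=d(a,ub)=1$. So $[a,b,1]$ contains the inverse of no neighborhood of $e$.
\end{proof}

\subsection{Minimality}

\begin{theorem}\label{t:min}
Let $\sigma\subsetneq\tau$ be a semigroup topology on $M$. Then $W\cap kW\ne\emptyset$ for every $k\in N$ and every $\sigma$-neighborhood $W$ of $e$. Consequently, $(M,\tau)$ is a minimal paratopological group.
\end{theorem}

\begin{proof}
Below, $W$ and $W_1$ denote $\sigma$-neighborhoods of $e$. Say that $m\in M$ {\em $r$-removes $A$ from $B$} if $d(ma,b)\ge r$ for all $a\in A$ and $b\in B$. For $0<r\le1$ consider the statement
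\begin{itemize}
\item[$(*_r)$] for all finite $A,B\subseteq X$, every $W$ contains an element which $r$-removes $A$ from $B$.
\end{itemize}
We shall use the following consequence of Lemma~\ref{l:moves}(4), applied to the sets $mA$ and $m'^{-1}B$. For any $m,m'\in M$ and finite $A,B,C\subseteq X$ there is $u\in M_C$ such that
\begin{equation}\label{eq:comp}
d(m'uma,b)=\min\{1,\ d(ma,c)+d(m'c,b):c\in C\}\qquad(a\in A,\ b\in B).
\end{equation}

\smallskip
{\em Step 1: $(*_\e)$ holds for some $\e$.} Since $\sigma\ne\tau$, some set $[a,b,\e]$ with $\e\le1$ is not a $\sigma$-neighborhood of $e$. By Lemma~\ref{l:moves}(1), the sets $[a,b,\e]$ with this $\e$ are all conjugate, so none of them is a $\sigma$-neighborhood of $e$.

Let $A=\{a\}$. Choose $t$ with $x\prec t$ for all $x\in\{a\}\cup B$, and take $m\in W\setminus[a,t,\e]$. Then $d(ma,b)\ge d(ma,t)\ge\e$ for all $b\in B$.

We continue by induction on $|A|$, for all $B$ and $W$ at once. Let $A=A_0\cup\{a\}$. Choose $W_1$ with $W_1^3\subseteq W$. Since $\sigma\subseteq\tau$, there is a finite set $C_0$ with $M_{C_0}\subseteq W_1$. Let $m\in W_1$ $\e$-remove $A_0$ from $C_0$, and then let $m'\in W_1$ $\e$-remove $\{ma\}$ from $B$. Take $u$ as in \eqref{eq:comp} for $C=C_0\cup\{ma\}$. Then $m'um\in W$. For $a_0\in A_0$, $b\in B$ and $c\in C$ we have
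$$d(ma_0,c)+d(m'c,b)\ge\e,$$
by the first summand if $c\in C_0$ and by the second if $c=ma$. Also $m'uma=m'ma$. Hence $m'um$ $\e$-removes $A$ from $B$.

\smallskip
{\em Step 2: $(*_1)$ holds.} Assume $(*_r)$. Given $A$, $B$ and $W$, choose $W_1$ and a finite set $C$ with $W_1^3\subseteq W$ and $M_C\subseteq W_1$. Let $m\in W_1$ $r$-remove $A$ from $C$, and let $m'\in W_1$ $r$-remove $C$ from $B$. The element $m'um\in W$ from \eqref{eq:comp} witnesses $(*_{\min\{1,2r\}})$. Finitely many such doublings lead from $(*_\e)$ to $(*_1)$.

\smallskip
{\em Step 3.} Given $k\in N$ and $W$, choose $W_1$ with $W_1^4\subseteq W$ and a set $V(A,\delta)\subseteq W_1$. Put $B=A\cup kA$. Let $m\in W_1$ $1$-remove $A$ from $B$, let $u_0$ lower $B$, and put $C=u_0B$. Then
$$d(u_0ma,c)=1\quad\text{and}\quad d(b,c)=1\qquad(a\in A,\ b\in B,\ c\in C).$$
Apply Lemma~\ref{l:moves}(4) to the sets $u_0mA$, $B$ and $C$. We obtain $u_1\in M_C$ such that $w=u_1u_0m$ satisfies
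\begin{equation}\label{eq:far}
d(wa,b)=d(b,wa)=1\quad\text{and}\quad\lambda(wa,b)=1\qquad(a\in A,\ b\in B).
\end{equation}
The element $u_1u_0$ agrees with $u_0$ on $B$, so it lies in $V(A,\delta)$. Thus $w\in W_1^2\subseteq W$.

Since $kA\subseteq B$, the equalities \eqref{eq:far} hold for $b\in A$ both with $w$ and with $k^{-1}w$ in place of $w$. As $\pi(k)=e$, the map which fixes $A$ pointwise and agrees with $k^{-1}$ on $wA$ is an $e$-isometry. By (R2) it extends to some $s\in M_A$. Now $k^{-1}w$ and $sw$ agree on $A$, so
$$k^{-1}w\in swM_A\subseteq W_1^4\subseteq W.$$
Therefore $w\in W\cap kW$. Since $N\ne\{e\}$, the topology $\sigma$ is not Hausdorff, while $\tau$ is Hausdorff by Lemma~\ref{l:haus}.
\end{proof}

\section{Quotients of minimal paratopological groups}\label{s:quot}

Let $G$ be any paratopological group and $\kappa=\w\cdot|G|\cdot\chi(G)$. Fix a base $\mathcal B$ at $e$ with $|\mathcal B|\le\kappa$. For $U\in\mathcal B$ let $f_U$ be a tame function given by Lemma~\ref{l:bump}. Put $R=[0,1]\cap\IQ$, and let $\Lambda$ be the least family which contains all $f_U$ and meets the requirements of Section~\ref{s:lab}. Then $|\Lambda|\le\kappa$.

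\begin{proposition}\label{p:rich}
There is a rich action of a free group $M$ on a labelled space $X$ with $|M|,|X|\le\kappa$.
\end{proposition}

\begin{proof}
Suppose that a twisted action of a free group $M$ on $X$ is given, with $|M|,|X|\le\kappa$. We describe three ways of extending it which preserve these properties.

\smallskip
(a) Consider all finite subspaces $A\subseteq X$ and all finite labelled spaces $B\supseteq A$, up to isomorphism over $A$. There are at most $\kappa$ such pairs. For each pair and each $m\in M$ attach to $X$ a new copy of the $\pi(m)$-twist of $B$, identifying its point $a\in A$ with $ma\in X$. These copies and $X$ are indexed by a star with center $X$. Give their union the structure from Lemma~\ref{l:tree}. An element $m'\in M$ maps the copy with index $m$ onto the copy with index $m'm$ in the obvious way. By Lemma~\ref{l:tree}, this is a twisted action. The copies with index $e$ fulfil (R1) for all finite subspaces of $X$.

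\smallskip
(b) Let $T$ be the set of all pairs $t=(\varphi,g)$, where $\varphi$ is a $g$-isometry between finite subspaces of $X$. Let $M'$ be the free product of $M$ and the free group on $T$. Extend $\pi$ to $M'$ by $\pi(t)=g$. The cosets $wM$, $w\in M'$, are the vertices of the Bass--Serre tree \cite{Ser}, in which each pair $(w,t)\in M'\times T$ is an edge joining $wM$ to $wtM$.

Let $Y$ be the quotient of $M'\times X$ by the equivalence relation generated by
$$(wm,x)\sim(w,mx)\quad(m\in M),\qquad(wt,a)\sim(w,\varphi a)\quad(t=(\varphi,g),\ a\in\operatorname{dom}\varphi).$$
Write $[w,x]$ for the class of $(w,x)$. The first relation produces one copy $X_{wM}=\{[w,x]:x\in X\}$ of $X$ for each vertex. The second glues the copies at the ends of each edge by a finite partial bijection. Since a tree has no cycles, each copy is mapped injectively into $Y$, adjacent copies meet exactly in the glued set, and the copies containing a given point form a subtree.

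On $X_{wM}$ put
$$d([w,x],[w,y])=d(x,y),\qquad\lambda([w,x],[w,y])=\pi(w)\lambda(x,y).$$
This does not depend on the representative $w$ of the coset. Adjacent structures agree on the glued set because $\pi(wt)\lambda(a,a')=\pi(w)\lambda(\varphi a,\varphi a')$. By Lemma~\ref{l:tree}, $Y$ is a labelled space and $w'[w,x]=[w'w,x]$ is a twisted action of $M'$. Identify $X$ with $X_{eM}$. Then the new action extends the old one, and $t=(\varphi,g)$ extends $\varphi$.

\smallskip
(c) Make the set $M$ a labelled space by putting $d(m,m')=1$ and $\lambda(m,m')=0$ for $m\ne m'$. Amalgamate it with $X$ over the empty set, and let $M$ act on the new part by left shifts. Every new point $x$ satisfies $\lambda(x,mx)=0$ for all $m\ne e$.

\smallskip
Start with the trivial group acting on one point, and apply (a), (b), (c) cyclically $\w$ times. The union of the groups is free and has a twisted action on the union of the spaces. Each finite subspace and each group element appears at a finite stage, so this action is rich.
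\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take the action from Proposition~\ref{p:rich}. By Lemma~\ref{l:haus} and Theorem~\ref{t:min}, $(M,\tau)$ is minimal and is not a topological group. Its cardinality and character, and hence its weight, are at most $\kappa$. We show that the surjective homomorphism $\pi:M\to G$ is continuous and open.

Let $U\in\mathcal B$ and $f=f_U$. By (R1) there are $b,b'\in X$ with $d(b,b')=d(b',b)=1$ and $\lambda(b,b')=f$. Lowering $\{b,b'\}$, we get $a\prec b$ and $a'\prec b'$ with $\lambda(a,a')=f$. Let $m\in[a,b,\frac12]\cap[a',b',\frac12]$ and $g=\pi(m)$. Then
$$gf=\lambda(ma,ma')\le d(ma,b)+d(ma',b')+f.$$
Evaluating at the point $g$, we obtain $1=f(e)<1+f(g)$. So $f(g)>0$ and $g\in U$. Thus $\pi$ is continuous.

Given a set $V(A,\e)$, choose $\delta\in R$ with $0<\delta<\e$. The finitely many functions $\lambda(a,b)$, $a,b\in A$, are tame. So there is a neighborhood $U$ of $e$ in $G$ such that $g\lambda(a,b)\le\lambda(a,b)+\delta$ for all $g\in U$ and $a,b\in A$. For each $g\in U$, Lemma~\ref{l:moves}(3) gives $m\in V(A,\e)$ with $\pi(m)=g$. Thus $\pi(V(A,\e))\supseteq U$ and $\pi$ is open.
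\end{proof}

For example, the Sorgenfrey line is a quotient of a minimal paratopological group. Taking $G$ trivial and applying Urysohn's metrization theorem, we get the following.

\begin{corollary}
The free group of countably infinite rank has a metrizable minimal semigroup topology with discontinuous inversion.
\end{corollary}

\section{A universal minimal paratopological group}\label{s:univ}

In this section the group $G$ of Section~\ref{s:lab} is trivial and $R=\Lambda=[0,1]$, so labels are numbers. A labelled space carries the metric
$$\varrho(x,y)=\max\{d(x,y),d(y,x)\}.$$
Density, separability and completeness refer to this metric. Both $d$ and $\lambda$ are $1$-Lipschitz in each variable, so the completion of a labelled space is a labelled space.

\subsection{The space $\IU$}
Let $A$ be a finite subspace of $X$ and $A\cup\{y\}$ a labelled space with one new point. A point $x\in X$ {\em $\e$-realizes $y$ over $A$} if for all $a\in A$ the numbers $d(a,x)$, $d(x,a)$, $\lambda(a,x)$ differ by at most $\e$ from $d(a,y)$, $d(y,a)$, $\lambda(a,y)$, respectively. If $\e=0$, we say that $x$ {\em realizes} $y$. Call $X$ {\em approximately full} if it has a nonempty dense subset $D$ such that each one-point extension of each finite set $A\subseteq D$ is $\e$-realized in $X$ for every $\e>0$.

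\begin{lemma}\label{l:U}
The completions of all separable approximately full labelled spaces are isomorphic. If $\IU$ is such a completion, then the action of its automorphism group $\Aut(\IU)$ is rich, and the corresponding topology $\tau$ is second-countable.
\end{lemma}

\begin{proof}
Let $A\subseteq\IU$ be finite and $A\cup\{y\}$ a one-point extension. Choose a finite set $A_0\subseteq D$ containing a point within $\e$ of each point of $A$. Amalgamate $A\cup\{y\}$ and $A\cup A_0$ over $A$. A point which $\e$-realizes $y$ over $A_0$ then $3\e$-realizes $y$ over $A$. So approximate realizations exist over all finite subsets of $\IU$.

Suppose that $x$ $\e$-realizes $y$ over $A$, where $\e>0$. We claim that $A\cup\{x,y\}$ has a structure extending the two given ones in which $\varrho(x,y)\le\e$. If $x\in A$, this is clear. Otherwise take the amalgam over $A$, and replace each of $d(x,y)$ and $d(y,x)$ by $\e$ if it exceeds $\e$. The inequalities in which a changed value occurs on the right and a point of $A$ is involved hold because $x$ $\e$-realizes $y$. The only other nontrivial one is $1\le\e+\lambda(x,y)$. It follows from \eqref{eq:amalg}, since
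$$d(x,a)+\lambda(a,y)\ge d(x,a)+\lambda(a,x)-\e\ge1-\e,$$
and likewise with $x$ and $y$ interchanged. This proves the claim.

A point $x'$ which $\frac\e2$-realizes $y$ over $A\cup\{x\}$ satisfies $\varrho(x,x')\le\frac32\e$. Iterating, we get a Cauchy sequence whose limit realizes $y$ over $A$. By induction, (R1) follows. The back-and-forth argument along countable dense sets, followed by extension to the completions, shows that every isomorphism between finite subspaces of two such spaces extends to an isomorphism of the whole spaces. This gives uniqueness and (R2).

To prove (R3), let $m\ne e$. Condition (R3) for $m$ is equivalent to the same condition for $m^{-1}$, so we may assume that $d(x,mx)>0$ for some $x$. Adjoin to $A=\{x,mx\}$ a point $z$ with
$$d(z,a)=d(x,a),\qquad d(a,z)=1,\qquad\lambda(z,a)=1-d(x,a)\qquad(a\in A).$$
This is a labelled space, since $1=\lambda(x,x)\le d(x,a)+d(x,b)+\lambda(a,b)$ for $a,b\in A$. So we may assume that $z\in\IU$. Then $\lambda(mz,z)\le d(mz,mx)+\lambda(mx,z)=1-d(x,mx)<1$.

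The set of pairs $a\prec b$ is separable, and $[a',b',\e/3]\subseteq[a,b,\e]$ whenever $\varrho(a,a')$ and $\varrho(b,b')$ are less than $\e/3$. Hence $\tau$ has a countable base $(U_n)$ of open neighborhoods of $e$. The topology of pointwise convergence on $(\IU,\varrho)$ is a second-countable group topology stronger than $\tau$. Let $S$ be a countable set dense in that topology. If $mU_nU_n\subseteq O\in\tau$, pick $s\in S\cap m(U_n\cap U_n^{-1})$. Then $m\in sU_n\subseteq O$. So the sets $sU_n$ form a countable base of $\tau$.
\end{proof}

\subsection{Spaces of functions}
Let $H$ be a $T_3$ paratopological group. An {\em $H$-system} is a pair $(P,X)$, where $P$ is a set with an action of $H$ and $X$ is a translation-invariant family of tame functions on $P$, such that for each $x\in X$ we have $\sup x=1$ and all maps $h\mapsto x(hp)$, $p\in P$, are continuous on $H$. The formulas
$$d(x,y)=\sup_P\,(x-y)^+,\qquad\lambda(x,y)=\sup_P\,(x+y-1)^+$$
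make $X$ a labelled space on which $H$ acts by automorphisms. Tameness of $x$ means that
\begin{equation}\label{eq:tame}
d(vx,x)\to0\quad\text{as }v\to e.
\end{equation}

For $x,y\in X$ the function $h\mapsto d(hx,y)$ is continuous. Indeed, it is upper semicontinuous by \eqref{eq:tame}, because $d(vhx,y)\le d(vhx,hx)+d(hx,y)$. It is lower semicontinuous because it is the supremum of the continuous functions $h\mapsto(x(p)-y(hp))^+$.

\begin{lemma}\label{l:ext}
Let $(P,X)$ be an $H$-system, $A\subseteq X$ a nonempty finite set and $B=A\cup\{y\}$ a one-point extension. Then $X$ embeds equivariantly into the space $X'$ of an $H$-system $(P',X')$ such that $X'=X\cup Hy'$, where $y'$ realizes $y$ over $A$.
\end{lemma}

\begin{proof}
A {\em state} on a labelled space is a $[0,1]$-valued function $\xi$ such that
$$\xi(u)\le\xi(w)+d(u,w)\quad\text{and}\quad\xi(u)+\xi(w)\le1+\lambda(u,w)$$
for all points $u,w$. Evaluation at a point of $P$ is a state on $X$. By (L1) and (L2), a state $\xi$ on a nonempty finite subspace $F$ extends to a state on the whole space by the formula
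\begin{equation}\label{eq:state}
\xi(u)=\max_{a\in F}\,(\xi(a)-d(a,u))^+.
\end{equation}

For $u,w\in B$, the assignment $u\mapsto1$, $w\mapsto\lambda(u,w)$ is a state on $\{u,w\}$. Extend it to $B$ by \eqref{eq:state}; for $u=w$ this gives $1-d(u,\cdot)$. Let $\Xi$ be the finite set of states so obtained. Then for all $u,w\in B$
\begin{equation}\label{eq:attain}
d(u,w)=\max_{\xi\in\Xi}\,(\xi(u)-\xi(w))^+,\qquad\lambda(u,w)=\max_{\xi\in\Xi}\,(\xi(u)+\xi(w)-1)^+.
\end{equation}

Let $P'$ be the disjoint union of $P$ and $H\times\Xi$, where $H$ acts on the first coordinate by left shifts. Extend each $x\in X$ to $P'$ by
$$x(h,\xi)=\max_{a\in A}\,(\xi(a)-d(ha,x))^+.$$
This extension commutes with translations and is continuous in $h$, and $a(e,\xi)=\xi(a)$ for $a\in A$. By \eqref{eq:state}, evaluation at each new point is a state on $X$. So $d$ and $\lambda$ do not change on $X$, and by \eqref{eq:tame} the extended functions are tame.

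The function
$$o(h)=\max\{|a(h,\xi)-\xi(a)|:a\in A,\ \xi\in\Xi\}$$
is continuous on $H$ and $o(e)=0$. For $n\ge1$, Lemma~\ref{l:bump} gives a continuous tame function $f_n$ on $H$ with $f_n(e)=1$ which vanishes where $o\ge2^{-n}$. Then $\psi=\sum_{n\ge1}2^{-n}f_n$ is continuous and tame, $\psi(e)=1$ and $\psi\le1-o$. Define functions $L$ and $K$ on $P'$ by
$$L(p)=\max_{a\in A}\,(a(p)-d(a,y))^+,\qquad K|_P=0,\qquad K(h,\xi)=(\xi(y)-1+\psi(h))^+,$$
and put $y'=\max\{L,K\}$. The function $y'$ and its translates are tame and continuous along the orbits.

We claim that for each $p\in P'$ the assignment $a\mapsto a(p)$, $y\mapsto y'(p)$ is a state on $B$. This is true with $L$ in place of $y'$, by \eqref{eq:state}. So it remains to check that
$$K(p)\le a(p)+d(y,a)\quad\text{and}\quad K(p)+a(p)\le1+\lambda(a,y)\qquad(a\in A).$$
These inequalities are trivial if $K(p)=0$. Otherwise $p=(h,\xi)$, and they follow from $K(p)\le\xi(y)-o(h)$ and $|a(p)-\xi(a)|\le o(h)$, since $\xi$ is a state.

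At $p=(e,\xi)$ we have $L(p)\le\xi(y)=K(p)$, so the state just obtained is $\xi$ itself. By \eqref{eq:attain}, $\sup y'=1$ and $y'$ realizes $y$ over $A$. Thus $(P',X\cup Hy')$ is the required system.
\end{proof}

\subsection{Universality}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $H$ be a second-countable $T_3$ paratopological group and $\mathcal B$ a countable base at its identity. For $U\in\mathcal B$ take a continuous tame function $f_U$ from Lemma~\ref{l:bump}. Let $P_0=H\cup\{\infty\}$, where $\infty$ is a new fixed point. Let $a_U$ and $b_U$ be the extensions of $f_U$ with $a_U(\infty)=0$ and $b_U(\infty)=1$. All translates of these functions form an $H$-system $(P_0,X_0)$ in which $X_0$ has countably many orbits. We have $a_U\prec b_U$ and $d(ha_U,b_U)\ge a_U(e)-b_U(h)=1-f_U(h)$. Hence
\begin{equation}\label{eq:emb}
d(ha_U,b_U)<1\quad\text{implies}\quad h\in U.
\end{equation}

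In the space $X$ of any $H$-system all orbits are separable. Indeed, the topology on $H$ induced by the map $h\mapsto(h,h^{-1})\in H\times H$ is second-countable. The map $h\mapsto hx$ is continuous from this topology to $(X,\varrho)$ by \eqref{eq:tame}, since $\varrho(hvx,hx)=\max\{d(vx,x),d(v^{-1}x,x)\}$.

Using Lemma~\ref{l:ext}, we build $H$-systems $(P_n,X_n)$ with $X_0\subseteq X_1\subseteq\cdots$, adding at most one orbit at each step. Each $X_n$ is separable; choose a countable dense set $D_n\subseteq X_n$. The one-point extensions of a finite set $A$ correspond to a subset of $[0,1]^{3|A|}$, which has a countable dense subset. By the usual bookkeeping we realize such a dense set of extensions over each nonempty finite set $A\subseteq\bigcup_nD_n$. Then $\bigcup_nX_n$ is separable and approximately full.

In particular, the space $\IU$ of Lemma~\ref{l:U} exists, and we may identify it with the completion of $\bigcup_nX_n$. It does not depend on $H$. The action of $H$ extends to the completion and gives a homomorphism $j:H\to\Aut(\IU)$.

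By density, \eqref{eq:tame} holds for all $x\in\IU$. Since $d(ha,b)\le d(ha,a)$ for $a\prec b$, the homomorphism $j$ is continuous with respect to $\tau$. By \eqref{eq:emb}, $j^{-1}([a_U,b_U,1])\subseteq U$ for every $U\in\mathcal B$. As $H$ is $T_1$, it follows that $j$ is injective and is a topological embedding.

The group $(\Aut(\IU),\tau)$ is second-countable by Lemma~\ref{l:U} and minimal by Theorem~\ref{t:min}. Here $N$ is the whole group, so Theorem~\ref{t:min} says that every strictly weaker semigroup topology is wide. Let $q$ be a continuous homomorphism of $\Aut(\IU)$ into a Hausdorff paratopological group. The preimages of open sets under $q$ form a semigroup topology $\sigma\subseteq\tau$. If $\sigma=\tau$, then $q$ is a topological embedding. Otherwise $\sigma$ is wide, and $q$ is trivial.
\end{proof}

\begin{corollary}
A second-countable paratopological group is a subgroup of a minimal paratopological group if and only if it is $T_3$.
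\end{corollary}

Lemma~\ref{l:ext} holds for $T_3$ groups of any weight, but the back-and-forth argument in Lemma~\ref{l:U} needs separability. We have not been able to remove this restriction.

\begin{problem}
Is every $T_3$ paratopological group a subgroup, or even a retract, of a minimal paratopological group? Is the Sorgenfrey line a subgroup of one?
\end{problem}

\end{document}
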